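# Strong edge colouring of $K_{t,t}$-free graphs: unbalanced degrees and large $t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi, Bradshaw, Dhawan and Xu proved that, for fixed $t$, a $K_{t,t}$-free graph of maximum degree $d$ has strong chromatic index at most $(1+o(1))d^2/\log d$. We extend this in two ways. If every edge has an endpoint of degree at most $b$, where $\log^8 d\le b\le d$, the bound improves to $(1+o(1))bd/\log d$, and the constant $1$ is optimal when $b=d^{o(1)}$. With no restriction on $t$, we prove the bound $O(d^2\log^2t/\log d)$. This improves the dependence on $t$ from linear to polylogarithmic, and is optimal up to one factor of $\log t$ for $\log^2d\le t\le d$.

## 1. Introduction

Two distinct edges of a graph $G$ *conflict* if they share an endpoint or are joined by an edge. The independent sets of the conflict graph $L(G)^2$ are the induced matchings of $G$, and its chromatic number is the strong chromatic index $\chi'_s(G)$. Let $f(d,t)$ be the largest strong chromatic index of a $K_{t,t}$-free graph of maximum degree at most $d$. Greedy colouring gives $f(d,t)\le 2d^2$.

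**Previous results.** Mahdian [8] proved
$$(1/2-o(1))d^2/\log d\le f(d,2)\le(2+o(1))d^2/\log d.$$
Bi, Bradshaw, Dhawan and Xu [2] proved $f(d,t)\le(1+o(1))d^2/\log d$ for fixed $t$. Their proof allows $t=o(\log d/\log\log d)$.

For larger $t$, the theorems on locally sparse graphs [1, 6] give $O(td^2/\log d)$, as discussed in [2]. This is trivial once $t\ge\log d$. The recent bounds for $K_r$-free graphs either fix $r$ [10] or lose a factor linear in $r$ [4].

For arbitrary bipartite graphs whose sides have maximum degrees $b$ and $d$, Luo, Yu and Zhou [7] proved $\chi'_s\le(1+o(1))bd$.

**New results.**

**Theorem 1.** Let $d\to\infty$, let $2\le t=o(\log d/\log\log d)$, and let $\log^8d\le b\le d$.

(a) Suppose $G$ is $K_{t,t}$-free, has maximum degree at most $d$, and every edge has an endpoint of degree at most $b$. Then
$$\chi'_s(G)\le(1+o(1))\frac{bd}{\log d}.$$

(b) Some $C_4$-free bipartite graph satisfying these degree conditions has $\chi'_s\ge(1-o(1))bd/\log(bd)$.

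The case $b=d$ of (a) is the theorem of [2], for which we obtain a short proof. For $b=d^{o(1)}$, Theorem 1 determines the extremal value asymptotically. The conflict graph may have degree $\Delta\sim2bd$, so in this range our bound is half of $\Delta/\log\Delta$, the bound supplied by the general colouring theorem of [2].

**Theorem 2.** There is an absolute constant $C$ such that the following hold.

(a) For all $d,t\ge2$,
$$f(d,t)\le C\,\frac{d^2\log^2t}{\log d}.$$

(b) For all $d,t\ge2$, we have $f(d,t)\le Cd^2\sqrt{\log t/\log d}$.

(c) If $d$ is large and $30\log d\le t\le d$, then
$$f(d,t)\ge\frac{d^2}{8\log d}\,\log\frac{t}{3\log d}.$$

Part (a) is the main result. Part (b) is a short consequence of Lemma 5 below and a theorem of Bonamy, Kelly, Nelson and Postle [3]. In particular, $f(d,t)=d^2/(\log d)^{1-o(1)}$ for every polylogarithmic $t$, and $f(d,t)=o(d^2)$ if and only if $t=d^{o(1)}$.

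Two gaps remain. We do not lower the constant $1$ when $b=d$, and parts (a) and (c) of Theorem 2 differ by a factor of order $\log t$ for $t\ge\log^2d$.

**Method and credit.** Theorem 1 uses a nibble with equalised survival probabilities (see [9]) and the separation of pairs with large codegree from [2, 8].

When $t\gg\log d$, neighbourhoods can be almost complete, so Theorem 2(a) cannot rest on local sparsity. We use Johansson's weighted nibble [9, Chapter 13]. From OpenAI [10] we take the framework of local multipliers found by duality, with vertex prices and dyadic rescaling. The new step is to reoptimise the nearby weights whenever a vertex is chosen. If this fails to clear its neighbourhood, we use Poisson sampling to turn the optimality conditions into an almost complete bipartite subgraph. That argument is in the spirit of dependent random choice [5] and of Rothvoss's proof of Lovett's log-rank bound [11].

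## 2. Preliminaries

Logarithms are natural. We write $N(v)$ for the open neighbourhood and $w(X)=\sum_{x\in X}w_x$. The *atoms* of a measure are the masses of single points. We use Chernoff's bounds and the following two standard tools.

* **Local lemma.** If each bad event has probability at most $p$, each is mutually independent of all but $D\ge1$ others, and $4pD\le1$, then all can be avoided.
* **Bounded differences.** If $Z$ is a function of $n$ independent variables and changing one changes $Z$ by at most $c$, then $\Pr(|Z-\mathbb EZ|\ge s)\le2\exp(-2s^2/(nc^2))$.

We also need a weighted Kővári–Sós–Turán bound.

**Lemma 3.** Let $G$ be $K_{t,t}$-free. Let $\mu$ be a measure on $V(G)$ with total mass at most $1$ and atoms at most $\alpha$, and let $q>t\alpha$. Then at most $t(q-t\alpha)^{-t}$ vertices $y$ have $\mu(N(y))\ge q$.

*Proof.* For each such $y$, the $t$-tuples of distinct neighbours of $y$ have $\mu^t$-measure at least $(q-t\alpha)^t$. Each tuple has fewer than $t$ common neighbours. ∎

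## 3. Proof of Theorem 1(a)

Put $\ell=\log d$. Let $A$ be the set of vertices of degree greater than $b$, which is independent, and let $B=V(G)\setminus A$. Set $c_v=d$ on $A$ and $c_v=b$ on $B$. Then $c_uc_v\le bd$ for every edge $uv$. Call $F\subseteq E(G)$ *$\theta$-bounded* if $\deg_F(v)\le\theta c_v$ for all $v$.

A random edge set $M$ is *$R$-local* if it is determined by independent variables attached to the vertices, and each event $e\in M$ depends only on the variables within distance $R$ of $e$.

**Lemma 4.** Let $E_0\subseteq E(G)$, $1\le R\le b/\ell^7$ and $0<k\le\ell$. Suppose that for every $\theta\in[\ell^{-2},1]$ and every $\theta$-bounded $F\subseteq E_0$, there is an $R$-local random induced matching $M\subseteq F$ of $G$ with
$$\Pr(e\in M)\ge k/(\theta bd)\qquad(e\in F).$$
Then $E_0$ can be covered by $(1+o(1))bd/k$ induced matchings.

*Proof.* By independent thinning, assume $\Pr(e\in M)=p:=k/(\theta bd)$ for all $e\in F$. Put $\eta=1/\ell$ and take $n=\lceil(1+4\eta)\eta/p\rceil$ independent copies of $M$.

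While more than $(1-\eta)\theta c_v$ edges of $F$ at $v$ are uncovered, the next copy covers one of them with probability at least $p(1-\eta)\theta c_v$. So the probability that this many remain at the end is at most
$$\Pr\big(\mathrm{Bin}(n,p(1-\eta)\theta c_v)<\eta\theta c_v\big)\le e^{-\eta^3\theta b/2}\le e^{-R\ell^2/2}.$$
Each such event depends on $d^{O(R)}$ others. By the local lemma, we can choose the copies so that the uncovered set is $(1-\eta)\theta$-bounded.

Start with $\theta=1$ and repeat until $\theta<\ell^{-2}$. Summing the geometric series, we use $(1+o(1))bd/k$ matchings. Any edge equal to or conflicting with $uv$ has an endpoint in $N(u)\cup N(v)$. Hence the remaining edges can be coloured greedily with at most $2\theta bd=o(bd/k)$ colours. ∎

Fix $\varepsilon\in(0,1)$ and put $T=(1-\varepsilon)\ell$. Let $F$ be $\theta$-bounded, with $\theta\ge\ell^{-2}$. We construct $M$ with $k\ge(1-o(1))T/(1+\varepsilon)^2$. Since $\varepsilon$ is arbitrary, this suffices.

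### 3.1. The case $b\le d/\ell^4$

Colour the edges inside $B$ with $2b^2=o(bd/\ell)$ separate colours. Let $E_0$ consist of the edges between $A$ and $B$.

Give each $u\in A$ a Poisson variable of mean $\rho=T/b$. Give each $v\in B$ one of mean $T-\rho|N(v)\cap A|$. All these variables are independent. An edge $uv\in F$, with $u\in A$, is a *candidate* if the variable of $u$ equals $1$ and the variables of $v$ and of its other neighbours in $A$ equal $0$. This has probability $\rho e^{-T}$.

Each vertex of $B$ lies in at most one candidate. Two candidates $uv$ and $u'v'$ can conflict only if $u=u'$ or $vv'\in E(G)$. Give the candidates independent uniform priorities, and let $M$ consist of those that beat all conflicting candidates. This is an $O(1)$-local induced matching.

Condition on $uv$ being a candidate. Apply Lemma 3 to the measure with mass $1/b$ at each neighbour of $v$. At most $t(2\ell^2)^t=d^{o(1)}$ vertices $v'$ share at least $b/\ell^2$ neighbours with $v$.

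For any other $v'\in B\setminus\{v\}$, the variables relevant to $v'$ have total mean $T$. Those fixed by the conditioning have total mean at most $1/\ell$. So $uv'$ is a candidate with probability at most $e^{-T+1/\ell}$. For $u'\ne u$, the edge $u'v'$ is a candidate with probability at most $\rho e^{-T+1/\ell}$.

The expected number of candidates equal to or conflicting with $uv$ is therefore at most
$$d^{o(1)}+(\theta d+b^2\rho)e^{-T+1/\ell}=(1+o(1))\theta de^{-T}.$$
Here we used $b^2\rho\le d/\ell^3$ and $\theta de^{-T}\ge d^\varepsilon/\ell^2$. By Jensen's inequality,
$$\Pr(uv\in M)\ge(1-o(1))\frac{\rho}{\theta d}=(1-o(1))\frac{T}{\theta bd}.$$

### 3.2. The case $b>d/\ell^4$

Take $E_0=E(G)$. Put $\gamma=\ell^{-3}$ and $\rho=1/((1+\varepsilon)^2\theta bd)$. We run steps $i=0,\dots,\lfloor T/\gamma\rfloor-1$, starting with all vertices alive.

At step $i$, let $\phi_x=e^{\gamma i}\le d^{1-\varepsilon}$ if $x$ is alive, and $\phi_x=0$ otherwise. Every living $x$ will satisfy
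$$\phi(N(x))\le(1+\varepsilon)c_x,\qquad \phi(N_F(x))\le(1+\varepsilon)\theta c_x.\tag{1}$$

In each step, give each $xy\in F$ an independent Poisson *clock* of mean $\gamma\rho\phi_x\phi_y$. If it rings, meaning that it is nonzero, it kills $N(x)\cup N(y)$. By (1), the clocks that can kill a given living vertex have total mean at most $\gamma$. Give that vertex a private clock, killing only itself, which brings the total to exactly $\gamma$.

Add an edge to $M$ if its clock rings and no conflicting edge's clock rings. Then update $\phi$ and *discard* every living vertex violating (1), declaring it dead. The result is an $O(\ell^4)$-local induced matching.

We claim that a given vertex $x$ is ever discarded with probability $o(d^{-2})$. Let $(X,c)$ be either $(N(x),c_x)$ or $(N_F(x),\theta c_x)$, so that $c\ge d/\ell^6$. Put $\xi=\phi(X)/c$, which is initially at most $1$.

Consider a step that starts with $x$ alive, and condition on the past. Let $\xi'$ be the new value before discarding. Then $\xi\le2$, $\mathbb E\xi'=\xi$ and $\xi'-\xi\le4\gamma$.

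Let clock $j$ have mean $s_j$ and kill $\phi$-mass $cq_j$ in $X$. If the clocks killing both $u$ and $v$ have total mean $h$, the updated values of $\phi_u$ and $\phi_v$ have covariance $\phi_u\phi_v(e^h-1)\le2h\phi_u\phi_v$. Thus
$$\operatorname{Var}\xi'\le2\sum_js_jq_j^2,\qquad\sum_js_jq_j=\gamma\xi\le2\gamma.$$

Apply Lemma 3 to $\phi|_X/(2c)$. Only $d^{o(1)}$ vertices $y$ have $\phi(N(y)\cap X)\ge2c\ell^{-6}$. By (1), the clocks of the edges at any one vertex have total mean at most $\gamma d^{1-\varepsilon}/b\le\gamma d^{-\varepsilon/2}$. Apart from the clocks of edges at these exceptional vertices, every clock has $q_j\le4\ell^{-6}$. Hence $\operatorname{Var}\xi'\le20\gamma\ell^{-6}$.

Using $e^z\le1+z+z^2$ for $z\le1$, we obtain
$$\mathbb E e^{\ell^2(\xi'-\xi)}\le1+20\gamma\ell^{-2}.$$
The product of these factors over all steps is at most $2$, and discarding only decreases $\xi$. By Markov's inequality, $X$ causes $x$ to be discarded at a given step with probability at most $2e^{-\varepsilon\ell^2}$. A union bound proves the claim.

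Two living vertices both survive the clocks of a step with probability at least $e^{-2\gamma}$. By the claim, both ends of $e\in F$ are alive at step $i$ with probability at least $(1-o(1))e^{-2\gamma i}$. Given this, $e$ joins $M$ at that step with probability at least $(1-o(1))\gamma\rho e^{2\gamma i}$. These events are disjoint for different $i$, so $\Pr(e\in M)\ge(1-o(1))T\rho$. This proves Theorem 1(a). ∎

## 4. Dispersed graphs and the upper bounds in Theorem 2

Call a graph $H$ *$(m,\delta)$-dispersed* if, for every probability measure $\mu$ on $V(H)$ with atoms at most $1/m$, at most $m$ vertices $v$ have $\mu(N(v))>1-\delta$. This property is preserved by increasing $m$ and by taking induced subgraphs.

**Lemma 5.** If $G$ is $K_{t,t}$-free with maximum degree at most $d$, and $t\ge2$, then $L(G)^2$ is $(256t^3d,\,2^{-17}t^{-4})$-dispersed.

*Proof.* Let $\nu$ be a probability measure on $V(G)$ with atoms at most $1/(4t^2)$. By Lemma 3,
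$$\text{at most }2t\text{ vertices }z\text{ have }\nu(N(z))\ge1-1/(4t).\tag{2}$$
So independent samples from two such measures are nonadjacent with probability at least $1/(8t)$.

Write $m=256t^3d$ and $\delta=2^{-17}t^{-4}$. If the lemma fails, there are two probability measures on $E(G)$, both with atoms at most $1/m$, whose independent samples conflict with probability greater than $1-\delta$. (Take the second measure uniform on the offending edges.) Orient the samples uniformly at random as $uv$ and $xy$.

Call a vertex *heavy* for one of the measures if its incident edges have mass at least $1/(8d)$. For either measure, some edge conflicts with at least half of the mass. So some set of at most $2d$ vertices covers half of the mass, and its non-heavy members cover at most $1/4$. Hence $u$ and $x$ are each heavy, for their respective measures, with probability at least $1/8$.

Condition on both being heavy. The laws of $u$, of $x$, of $v$ given $u$, and of $y$ given $x$ now have atoms at most $\alpha=8d/m=1/(32t^3)$. By (2), with probability at least $1/(8t)-4t\alpha\ge1/(16t)$, the pair $(u,x)$ satisfies
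$$u\not\sim x,\qquad\Pr(v\not\sim x\mid u,x)\ge\frac1{4t},\qquad\Pr(y\not\sim u\mid u,x)\ge\frac1{4t}.$$

Fix such a pair and condition on $v\not\sim x$ and $y\not\sim u$. Then $v$ and $y$ are independent with atoms at most $4t\alpha\le1/(4t^2)$. So $v\not\sim y$ with probability at least $1/(8t)$. When all four pairs are nonadjacent, the two edges do not conflict. This has probability at least
$$\frac1{64}\cdot\frac1{16t}\cdot\frac1{16t^2}\cdot\frac1{8t}=\delta,$$
a contradiction. ∎

Sections 5 and 6 prove the following.

**Proposition 6.** Let $\Delta$ be sufficiently large and $0<\delta\le1$. Suppose that
$$\beta:=\log(1/\delta)+4\log\log\Delta\le(\log\Delta)^{2/3}.$$
Every $(\Delta^{2/3},\delta)$-dispersed graph of maximum degree at most $\Delta$ has $O(\Delta\beta^2/\log\Delta)$ independent sets whose removal leaves maximum degree at most $\Delta/2$.

**Proof of Theorem 2(a).** We may assume $d$ is large. Theorem 1 covers $t\le\sqrt{\log d}$, and the greedy bound covers $\log t\ge\sqrt{\log d}$.

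Otherwise, Lemma 5 lets us apply Proposition 6 to induced subgraphs of $L(G)^2$ for every $\Delta\in[d^2/\log d,2d^2]$, with $\beta=O(\log t)$. Start at $\Delta=2d^2$, halve until $\Delta<d^2/\log d$, and finish greedily. Summing the geometric series gives $O(d^2\log^2t/\log d)$ colours. ∎

By (2), a $K_{t,t}$-free graph is itself $(4t^2,1/(4t))$-dispersed. The same argument therefore bounds its ordinary chromatic number by $O(d(\log t+\log\log d)^2/\log d)$.

**Proof of Theorem 2(b).** We use the following theorem from [3]: for large $D$, every $K_\omega$-free graph of maximum degree at most $D$ has chromatic number at most $72D\sqrt{\log\omega/\log D}$.

We may assume $d$ is large and $\sqrt{\log d}\le t\le d^{1/10}$. Take $m,\delta$ from Lemma 5, and put
$$\Delta=2d^2,\qquad s=\lceil\delta^{-1}\log\Delta\rceil,\qquad r=\lceil(s+10)\log\Delta\rceil.$$

Grow an ordered clique of $L(G)^2$ from a fixed vertex. At each step, all but at most $m$ choices shrink the common neighbourhood by a factor $1-\delta$. While the common neighbourhood has more than $m$ vertices, this can happen at most $s$ times. So each vertex lies in at most $2^r\Delta^sm^r$ copies of $K_{r+1}$.

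Partition the vertices independently and uniformly into $8m$ classes. A given vertex lies in a $K_{r+1}$ within its class with probability at most $\Delta^s4^{-r}\le\Delta^{-10}$. By Chernoff's bound and the local lemma, we can make every class $K_{r+1}$-free with maximum degree at most $D=\Delta/(4m)$. Since $D\ge\sqrt d$ and $\log r=O(\log t)$, colouring the classes with disjoint palettes proves the bound. ∎

## 5. The adjustment lemma

Keep the parameters of Proposition 6, and put
$$K=\frac{\log\Delta}{100\beta},\qquad\psi(z)=z\log z-z+1,\quad\psi(0)=1.$$
As $\Delta\to\infty$, both $K$ and $\beta$ tend to infinity, and $e^K=\Delta^{o(1)}$.

An *operation* with centre $v$ is a function $g:V(H)\to[0,e^K]$ that equals $1$ at all vertices at distance greater than $3$ from $v$. Given weights $w$, define
$$D_x(g)=2K(g_x-1)\sum_{u\in N(x)}w_u(g_u-1).$$

**Lemma 7.** Let $H$ be $(\Delta^{2/3},\delta)$-dispersed, and suppose that every vertex satisfies
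$$\Delta^{-2}\le w_x\le e^K/\Delta,\qquad w(N(x))\le1.\tag{3}$$
Then there is a finite family of operations $g^j$ with rates $r_j\ge0$, some designated as *picks*, such that:

(i) for every $v$, the picks with centre $v$ vanish on $N(v)$ and have total rate $w_v$;

(ii) for every $x$, we have $\sum_jr_j\psi(g^j_x)\le100\beta$ and $\sum_jr_jD_x(g^j)\le100\beta$.

*Proof.* **Step 1: duality.** As the family ranges over those satisfying (i), the vectors of left-hand sides in (ii) form a nonempty convex set. If the lemma fails, this set can be separated from the open set where all coordinates are less than $100\beta$. So there are $y_x,a_x\ge0$ with $\Sigma:=\sum_xw_x(y_x+a_x)>0$ such that every family satisfying (i) has
$$\sum_jr_j\Gamma(g^j)\ge100\beta\Sigma,\qquad\text{where }\Gamma(g)=\sum_xw_x\big(y_x\psi(g_x)+a_xD_x(g)\big).\tag{4}$$
Operations not designated as picks can be added at any rate. Hence $\Gamma(g)\ge0$ for every operation $g$.

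Put
$$p_x=y_x+a_x+\sum_{u\in N(x)}a_uw_u,\qquad\Pi=\sum_xp_xw_x\le2\Sigma.$$
We will contradict (4) using one pick for each $v$.

If $\sum_{x\in N(v)}p_xw_x=0$, the pick $1-\mathbf 1_{N(v)}$ has $\Gamma=0$, and we set $\lambda_v=0$. Otherwise let the *level* $\lambda_v$ be the least integer power of $2$ that is at least this sum. Then $\sum_vw_v\lambda_v\le2\Pi$.

**Step 2: choosing the pick at $v$.** For a level $\lambda>0$, define
$$\hat w_x=(1+p_x/\lambda)w_x,\qquad\kappa_{xu}=\frac{\lambda(a_x+a_u)}{(p_x+\lambda)(p_u+\lambda)}\,\mathbf 1_{x\sim u}.$$
The kernel $\kappa$ is symmetric, takes values in $[0,1]$, and satisfies
$$\sum_u\kappa_{xu}\hat w_u\le\frac{p_x}{p_x+\lambda}<1.\tag{5}$$
Call $x$ *light* if $p_x\le K\lambda$. If neither $x$ nor $u$ is light, then $\kappa_{xu}\le2/K$. All these definitions depend only on the level.

Now fix $v$ with $\lambda_v=\lambda$, so that $\hat w(N(v))\le2$. Define
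$$S(g)=\sum_x\hat w_x\psi(g_x),\qquad M(g)=\sum_{x\in N(v)}\hat w_xg_x,$$
$$Q(g)=K\sum_{x,u}\kappa_{xu}\hat w_x\hat w_u(g_x-1)(g_u-1),$$
where the last sum is over ordered pairs. Since $\sum_xw_xa_xD_x(g)=\lambda Q(g)$, every operation satisfies
$$0\le\Gamma(g)\le\lambda\big(S(g)+Q(g)\big).\tag{6}$$

Let $g$ minimise $S+Q/2+\beta M$ among operations with centre $v$. Comparing with the constant function $1$ gives
$$\tfrac12S(g)+\tfrac12\big(S(g)+Q(g)\big)+\beta M(g)\le2\beta.$$
All three terms are nonnegative, so
$$S(g)\le4\beta,\qquad S(g)+Q(g)\le4\beta,\qquad M(g)\le2.\tag{7}$$

The partial derivative of the objective in $g_x$ is
$$\hat w_x\Big(\log g_x+\beta\mathbf 1_{x\sim v}+K\sum_u\kappa_{xu}\hat w_u(g_u-1)\Big).$$
It tends to $-\infty$ at $0$, and by (5) it is positive at $e^K$. So it vanishes at the minimiser. That is, for every $x$ within distance $3$ of $v$,
$$g_x\,e^{\beta\mathbf 1_{x\sim v}}=\exp\Big(K\sum_u\kappa_{xu}\hat w_u(1-g_u)\Big).\tag{8}$$

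Our pick $h^v$ is obtained from $g$ by setting its values on $N(v)$ to zero. Clearly $S(h^v)\le S(g)+2$. By (8),
$$Q(h^v)-Q(g)=2\sum_{x\in N(v)}\hat w_xg_x(\beta+\log g_x)+K\sum_{x,u\in N(v)}\kappa_{xu}\hat w_x\hat w_ug_xg_u.$$
By (7) and $z\log z\le\psi(z)+z$, the first term is at most $12\beta+4$. Let $m_v\le2$ be the contribution of the light vertices to $M(g)$. Separating the pairs that contain a light vertex bounds the second term by $8+4Km_v$. Thus
$$\Gamma(h^v)\le\lambda(16\beta+14+4Km_v).$$

Call $v$ *bad* if $m_v>1/K$. Summing over $v$, we get
$$\sum_vw_v\Gamma(h^v)\le34\beta\Pi+8K\sum_{v\text{ bad}}w_v\lambda_v.\tag{9}$$
It suffices to show that the last sum is at most $\Delta^{-0.1}\Pi$. Then (9) is at most $70\beta\Sigma$, contradicting (4).

**Step 3: a bad vertex has many witnesses.** Let $v$ be bad, with level $\lambda$ and minimiser $g$. Put
$$X=\{x\in N(v):x\text{ light},\ g_x\ge e^{2-\beta}\},\qquad W=\{u:g_u\le1-1/K\}.$$
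We have
$$\sum_{x\in X}\hat w_xg_x\ge\frac1K-2e^{2-\beta}\ge\frac1{2K}.$$
Since $\psi(g_u)\ge1/(2K^2)$ on $W$, (7) gives $\hat w(W)\le8K^2\beta$.

For $x\in X$, the exponent on the right of (8) is at least $2$. By (5), vertices outside $W$ contribute at most $1$ to it. Hence $\sum_{u\in W}\kappa_{xu}\hat w_u\ge1/K$.

Set $\sigma_u=\sum_{x\in X}\kappa_{xu}\hat w_xg_x\le2$. The preceding bounds give $\sum_{u\in W}\hat w_u\sigma_u\ge1/(2K^2)$. Define the set of *witnesses* of $v$ by
$$W_v=\{u\in W:\sigma_u\ge\sigma\},\qquad\sigma=\frac1{32K^4\beta}.$$
The other members of $W$ contribute at most $1/(4K^2)$ to that sum. Therefore
$$\hat w(W_v)\ge1/(8K^2).\tag{10}$$

For a witness $u$, (5) gives $\sigma\le e^Kp_u/(p_u+\lambda)$. Also $p_uw_u/\lambda\le\hat w(W)\le8K^2\beta$. Together with $w_u\ge\Delta^{-2}$, these imply
$$\Delta^{-3}p_u\le\lambda\le\Delta p_u,\qquad\lambda\hat w_u\le\Delta^{o(1)}p_uw_u.\tag{11}$$
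In particular, each $u$ is a witness at only $O(\log\Delta)$ levels.

**Step 4: a vertex witnesses few vertices of each level.** Fix $u$ and $\lambda$. Under a law $\mathbb P$, let the variables $n_z$, for $z\in V(H)$, be independent and Poisson with means $K\hat w_z$. Define
$$Z_x=\exp\Big(K\sum_z\kappa_{xz}\hat w_z\Big)\prod_z(1-\kappa_{xz})^{n_z},\qquad\mu(x)=\mathbf 1_{x\text{ light}}\,\kappa_{xu}\hat w_xZ_x.$$
Then $\mathbb EZ_x=1$ and $0\le Z_x\le e^K$. The random measure $\mu$ has total mass at most $e^K$. Its atoms are at most $(K+1)e^{2K}/\Delta\le\Delta^{-2/3}$.

For each vertex $v$, put
$$Y_v=\delta\mu(N(v))-\mu(V(H)\setminus N(v)).$$
If $Y_v\ge1$, then $\mu$ has total mass at least $1$, and more than a $1-\delta$ fraction of it lies in $N(v)$. Since $H$ is dispersed,
$$\text{in every outcome, at most }\Delta^{2/3}\text{ vertices }v\text{ have }Y_v\ge1.\tag{12}$$

Now let $v$ be bad, of level $\lambda$, with $u\in W_v$. Use its minimiser $g$ and its set $X$. Let $\mathbb P_v$ be the law under which the Poisson means are $K\hat w_zg_z$ instead. The vertex $u$ has a neighbour in $X$, so $N(u)$ lies within distance $3$ of $v$. By (8),
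$$\mathbb E_vZ_x=g_xe^{\beta\mathbf 1_{x\sim v}}\qquad(x\in N(u)\cup N(v)).\tag{13}$$

The log-likelihood ratio is
$$\Lambda=\log\frac{d\mathbb P_v}{d\mathbb P}=\sum_z\big(n_z\log g_z-K\hat w_z(g_z-1)\big).$$
For $x\in X$, let $\mathbb P_{v,x}$ have density $Z_x/\mathbb E_vZ_x$ with respect to $\mathbb P_v$. Under this law, the $n_z$ are independent and Poisson with means $K\hat w_zg_z(1-\kappa_{xz})$. By (5), (7) and (13),
$$\mathbb E_{v,x}\Lambda=KS(g)-K\sum_z\kappa_{xz}\hat w_zg_z\log g_z\le4K\beta+K,$$
$$\mathbb E_{v,x}e^{-\Lambda}=1/\mathbb E_vZ_x\le1.$$
Since $\max(\Lambda,0)\le\Lambda+e^{-\Lambda}$, Markov's inequality shows that the event $\mathcal A=\{\Lambda\le10K\beta\}$ has $\mathbb P_{v,x}(\mathcal A)\ge1/2$.

Summing over $x\in X$ and using (13), we obtain
$$\mathbb E_v[\mu(N(v))\mathbf 1_{\mathcal A}]\ge e^\beta\sigma/2.$$
On the other hand, (13) and the inequality $z\le2+\psi(z)$ give
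$$\mathbb E_v\,\mu(V(H)\setminus N(v))\le\sum_x\kappa_{xu}\hat w_xg_x\le2+4\beta.$$
As $\delta e^\beta=\log^4\Delta=(100K\beta)^4$, it follows that $\mathbb E_v[Y_v\mathbf 1_{\mathcal A}]\ge2$.

Since $Y_v\le e^K$, the event $\mathcal A\cap\{Y_v\ge1\}$ has $\mathbb P_v$-probability at least $e^{-K}$. Changing measure on $\mathcal A$ gives
$$\mathbb P(Y_v\ge1)\ge e^{-K-10K\beta}=\Delta^{-0.1-o(1)}.$$
By (12), $u$ witnesses at most $\Delta^{2/3+0.1+o(1)}$ vertices of level $\lambda$. By (3), their total $w$-weight is at most $\Delta^{-0.2}$.

Finally, by (10) and (11), with $\hat w$ taken at level $\lambda_v$,
$$\sum_{v\text{ bad}}w_v\lambda_v\le8K^2\sum_{v\text{ bad}}w_v\sum_{u\in W_v}\lambda_v\hat w_u\le\Delta^{-0.2+o(1)}\sum_up_uw_u\le\Delta^{-0.1}\Pi.$$
This completes the proof. ∎

## 6. Proof of Proposition 6

Call nonnegative weights $w$ *admissible* if (3) holds at every vertex of positive weight. Define
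$$\Phi_x(w)=w_x\Big(1-w(N(x))-\frac{\log(1+\Delta w_x)}K\Big).$$
Put $\gamma=\Delta^{-0.01}$.

**One round for one colour.** Given admissible $w$, apply Lemma 7 to the subgraph induced on its support. Let $N_j$ be independent Poisson variables of means $\gamma r_j$. With $0^0=1$, set
$$w'_x=w_x\prod_j(g^j_x)^{N_j}e^{-\gamma r_j(g^j_x-1)}.$$
Zero weights stay zero. Writing $C_{xu}=\sum_jr_j(g^j_x-1)(g^j_u-1)$, the Poisson generating function gives
$$\mathbb Ew'_x=w_x,\qquad\mathbb E\Big[w'_x\log\frac{w'_x}{w_x}\Big]=\gamma w_x\sum_jr_j\psi(g^j_x),\qquad\mathbb E[w'_xw'_u]=w_xw_ue^{\gamma C_{xu}}.$$

On $[0,e^K]$ we have $(z-1)^2\le2e^K\psi(z)$. By Cauchy–Schwarz and Lemma 7(ii), $|C_{xu}|\le200\beta e^K=\Delta^{o(1)}$. Hence
$$e^{\gamma C_{xu}}\le1+\gamma C_{xu}+\gamma/K.$$
Lemma 7(ii) also gives $\sum_{u\in N(x)}w_uC_{xu}\le50\beta/K$.

The function $z\log(1+\Delta z)-z\log z$ is concave. So the expected increase of $w_x\log(1+\Delta w_x)$ is at most that of $w_x\log w_x$, which is at most $100\gamma\beta w_x$. Altogether,
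$$\mathbb E\Phi_x(w')\ge\Phi_x(w)-200\gamma\beta w_x/K.$$

Obtain $w''$ by setting the weight to zero at every $x$ with $\Phi_x(w')<\Delta^{-2}$. This can only increase $\Phi$ at the other vertices. Thus $w''$ is admissible, $0\le\Phi_x(w'')\le w''_x\le e^K/\Delta$, and
$$\mathbb Ew''_x\le w_x,\qquad\mathbb E\Phi_x(w'')\ge\Phi_x(w)-200\gamma\beta w_x/K-\Delta^{-2}.\tag{14}$$

Call $v$ *activated* if $N_j\ge1$ for some pick with centre $v$. Call it *selected* if it is activated and none of its neighbours is. It is selected with probability at least
$$(1-e^{-\gamma w_v})e^{-\gamma}\ge\gamma w_v/2.$$
Activation of $v$ sets all weights on $N(v)$ to zero permanently. So the vertices selected over successive rounds form an independent set.

**All colours together.** Put
$$T=\frac K{10^4\beta},\qquad n=\lceil100\Delta/T\rceil=O\Big(\frac{\Delta\beta^2}{\log\Delta}\Big).$$
Then $n=\Delta^{1+o(1)}$. Start each of $n$ colours with all weights equal to $1/(4\Delta)$, so that $\Phi_x\ge1/(6\Delta)$. Run $\lceil T/\gamma\rceil=\Delta^{0.01+o(1)}$ rounds. In each round, perform the above experiment independently for all colours. We fix the outcome of each round before starting the next.

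Let $\bar w_x$ and $\bar\Phi_x$ denote averages over the colours. Let $U_x$ count the neighbours of $x$ not yet selected in any colour. We claim that every round has an outcome in which, for all $x$:

* the new values of $\bar w_x$ and $\bar\Phi_x$ are within $\Delta^{-1.1}$ of their expectations;
* the new value of $U_x$ exceeds its expectation by at most $\Delta^{0.9}$.

By bounded differences, the first condition fails at a given $x$ with probability at most $\exp(-\Delta^{0.8-o(1)})$.

For the second condition, note that activations are independent, and that one colour activates at most $\gamma e^K\le1$ vertices of $N(x)$ in expectation. When computing $U_x$, ignore any colour that activates more than $\Delta^{0.1}$ of them in this round. This can only increase $U_x$, and by Chernoff's bound it changes the expectation by $o(1)$. One colour now affects the count by at most $\Delta^{0.1}$. By bounded differences, the failure probability is at most $\exp(-\Delta^{0.6-o(1)})$.

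Both conditions at $x$ depend only on the variables of operations centred within distance $5$ of $x$. The local lemma therefore proves the claim.

Choose such an outcome in every round. By (14), at all times $\bar w_x\le1/(3\Delta)$ and
$$\bar w_x\ge\bar\Phi_x\ge\frac1{6\Delta}-\frac{200\beta T}{3K\Delta}-o(1/\Delta)\ge\frac1{7\Delta}.$$
So in each round, a given vertex is selected in no colour with probability at most
$$e^{-\gamma n/(14\Delta)}\le e^{-7\gamma/T}.$$
Each round therefore replaces $U_x$ by at most $e^{-7\gamma/T}U_x+\Delta^{0.9}$. At the end,
$$U_x\le e^{-7}\Delta+o(\Delta)\le\Delta/2.$$
The $n$ sets of selected vertices are the required independent sets. ∎

## 7. Lower bounds

Both constructions use the standard first-moment method, as in [8].

**Proof of Theorem 1(b).** Fix a small $\varepsilon>0$, and let $n$ be sufficiently large in terms of $d$. Take a random bipartite graph with sides of sizes $nb$ and $nd$ and edge probability $p=(1-\varepsilon)/n$. Put $k=1+\lceil\log(bd)/p\rceil$. The expected number of induced matchings with $k$ edges is at most
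$$\Big(\frac{e\,nbd}{k}\,e^{-p(k-1)}\Big)^k\le(en/k)^k=o(1).$$

Delete the vertices of degree greater than $d$ on the first side, those of degree greater than $b$ on the second, and all vertices on $4$-cycles. A given present edge is lost with probability $o(1)$. This follows from Chernoff's bound and the fact that its ends lie on $O_d(1/n)$ four-cycles in expectation.

The number of remaining edges is at most $nbd$ and has expectation at least $(1-2\varepsilon)nbd$. So with probability at least $1/3$, it is at least $(1-3\varepsilon)nbd$. Deleting vertices creates no new induced matchings. Hence some outcome has
$$\chi'_s\ge\frac{(1-3\varepsilon)nbd}{k-1}\ge(1-5\varepsilon)\frac{bd}{\log(bd)}.\qquad∎$$

**Proof of Theorem 2(c).** Delete each edge of $K_{d,d}$ independently with probability $q=3\log d/t\le1/10$. The expected number of copies of $K_{t,t}$ is at most $d^{2t}e^{-qt^2}=d^{-t}$. Put
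$$k=\Big\lceil\frac{3\log d}{\log(1/q)}\Big\rceil\le\frac{4\log d}{\log(1/q)}.$$
The expected number of induced matchings with $k+1$ edges is at most $(d^2q^k)^{k+1}\le1/d$. With high probability, at least $d^2/2$ edges remain. So some $K_{t,t}$-free outcome has $\chi'_s\ge d^2/(2k)$, as required. ∎
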